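\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,microtype}
\title{Lists of size five for colouring plane graphs\\ with unique maximal colours on faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{conj}[mydef]{Conjecture}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}

\begin{document}
\maketitle

\begin{abstract}
A colouring of a plane graph by integers is capital if it is proper and the largest colour on each face appears on just one vertex. Wendland showed that such a colouring can always be chosen from lists of size seven, and conjectured that lists of size five are enough. This would strengthen both his five colour theorem for capital colourings and Thomassen's theorem. We prove the conjecture for all plane graphs in which any two faces with at least four vertices share at most one vertex. For an arbitrary plane graph, it is enough to add a sixth colour to the lists of the vertices at which this condition fails.
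\end{abstract}

\section{Introduction}

Thomassen \cite{CT94} proved that every planar graph can be properly coloured from arbitrary lists of five colours, and Voigt \cite{MV93} showed that lists of four do not suffice. We study a stronger requirement, in which the order of the colours matters. A proper colouring of a plane graph by integers is \emph{capital} if the largest colour on each face appears on exactly one vertex of that face. Fabrici and G\"oring \cite{FG} showed that the colours $1,\ldots,6$ always suffice and conjectured that four do. Wendland \cite{W} lowered the bound to five. Lidick\'y, Messerschmidt and \v{S}krekovski \cite{LMS} showed that five is best possible, although four colours are enough for several classes of graphs \cite{ALLS,LMS2}.

The corresponding question for lists is open. Wendland proved that lists of size seven suffice, which is the best published bound known to us, and he proposed the following common strengthening of his theorem and Thomassen's.

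\begin{conj}[Wendland \cite{W}]\label{conj}
Every plane graph has a capital colouring from any assignment of lists of five integers.
\end{conj}

Call a face \emph{big} if it is incident with at least four vertices. Call a vertex \emph{crowded} if it lies on two big faces that have another vertex in common. In a simple 3-connected graph, the crowded vertices are the ends of the edges that separate two big faces.

\begin{thm}\label{main}
Let each vertex of a plane graph have a list of at least five integers, and let each crowded vertex have at least six. Then the graph has a capital colouring from these lists.
\end{thm}

\begin{cor}\label{cor}
Conjecture \ref{conj} holds for every plane graph in which any two big faces have at most one vertex in common.
\end{cor}

The number five cannot be lowered in Corollary \ref{cor}, since Voigt's graph can be extended to a triangulation. Theorem \ref{main} also lowers the general bound from seven to six. We do not prove Conjecture \ref{conj} in full, and Section \ref{sec:concl} explains what is missing.

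Instead of the discharging of \cite{W}, we use Thomassen's method \cite{CT94} of extending a precoloured edge, which was applied to capital colourings without lists in \cite{ALLS,LMS2}. We remove a whole boundary path coloured with two colours, an idea taken from the democratic reduction of Postle and Thomas \cite{PT1,PT3}. The new work lies in controlling the faces which this path cuts open. Graphs have no loops but may have parallel edges.

\section{Patches}

From now on colours are real numbers and lists are finite. A vertex or edge is \emph{outer} if it is incident with the outer face, and \emph{inner} otherwise. A collection of colours has a \emph{unique maximum} if its largest member occurs once. Deleting a coloured outer vertex turns each face at it into a path, whose maximum must still be controlled. We record this by a marked edge joining two vertices of the path.

\begin{mydef}\label{def}
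A \emph{patch} is a plane graph whose inner faces are bounded by cycles, together with lists $L$ and the following data.
\begin{enumerate}
\item Some inner faces, including all those of length at least four, are \emph{large}.
\item Some outer edges are \emph{marked}. Each has a \emph{level} in $\mathbb R\cup\{-\infty\}$ and lies on a large face with no other marked edge. This face is also called marked.
\item At most two outer vertices are \emph{roots}. A root has a single colour. Two roots are joined by an unmarked outer edge, the \emph{root edge}.
\item Every other outer vertex has at least three colours. If it is an end of a marked edge, one of them exceeds the level of that edge.
\item Every inner vertex has at least five colours. It has at least six if it lies on two large faces with another common vertex that is not a root.
\end{enumerate}
A \emph{colouring} of a patch chooses colours from the lists so that the ends of each unmarked edge differ and each unmarked inner face has a unique maximum. On a marked face of level $\lambda$, the largest colour must either be less than $\lambda$ or be unique, and if it equals $\lambda$ it must be at an end of the marked edge.
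\end{mydef}

\begin{thm}\label{A}
Every patch whose roots have distinct colours has a colouring.
\end{thm}

The induction needs a second statement. A \emph{pocket} is a patch with two roots $a,c$ whose root edge lies on an unmarked large face $F$, the \emph{root face}. We regard the colours of its roots as variable. An \emph{$(s,t)$-colouring} gives $a,c$ the colours $s,t$ and meets all conditions except possibly those on the root edge and on $F$. Let $\mu$ be the largest colour in the lists of the non-root vertices of $F$, or $-\infty$ if there are none. For $s,t<\mu$, the pair $(s,t)$ is \emph{flexible} if one $(s,t)$-colouring uses $\mu$ exactly once on $F$ and another does not use $\mu$ on $F$.

A subset of $\{\al,\be\}\times T$ is \emph{tame} if it contains $\{s\}\times T$ for some $s\in\{\al,\be\}$, or if there is a bijection $\sigma$ of $\{\al,\be\}$ such that it contains every $(s,t)$ with $t\ne\sigma(s)$.

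\begin{thm}\label{B}
In a pocket, let $\al<\be<\mu$, and suppose that no marked edge at $a$ has level $\mu$. Then the flexible pairs in $\{\al,\be\}\times(-\infty,\mu)$ form a tame set.
\end{thm}

Smaller patches will be built as follows. When a large face is split by a new edge, its parts are large unless we say otherwise. Let $H$ be a subgraph of a patch $G$ such that every inner face of $H$ is a face of $G$ and every marked edge of $H$ keeps its face. We specify the roots of $H$ and give each vertex a \emph{reduced list}. For a root, or an outer vertex of $G$, this is its list. For any other vertex it is a subset of its list of size at least three.

Let $P$ be a path of $H$ on a large face $h$ of $G$ that is not a face of $H$, and let $\lambda$ be a level. A vertex of $P$ is \emph{tall} if it is a root or its reduced list has a colour above $\lambda$. It is \emph{shielded} if it lies strictly between two tall vertices of $P$. To \emph{close $P$ at level $\lambda$} is to join its first and last tall vertices, if they are distinct, by an edge drawn in $h$ and marked with level $\lambda$. After closing some such paths, on distinct faces, we give the outer vertices their reduced lists and the inner vertices their original lists.

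\begin{lem}\label{close}
The result is a patch. In any colouring of it, every vertex incident with a deleted edge has a colour from its reduced list. If $P$ was closed at level $\lambda$ and $M$ is the largest colour on $P$, then $M$ is unique when $M>\lambda$. When $M=\lambda$, this colour appears only on unshielded vertices which have $\lambda$ in their reduced lists.
\end{lem}
\begin{proof}
The new faces are parts of distinct large faces and the ends of the new edges are tall, so Definition \ref{def} is satisfied. Unshielded vertices, and vertices incident with deleted edges, are outer. The vertices of $P$ before the first tall vertex or after the last one have colours at most $\lambda$. The rest follows from the condition on the new marked face.
\end{proof}

In particular, if no unshielded vertex has $\lambda$ in its reduced list, then the colours of $P$ together with $\lambda$ have a unique maximum.

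\section{Colouring patches}

We prove Theorems \ref{A} and \ref{B} by induction on the number of vertices, proving Theorem \ref{A} first for each number. Ties are broken by the number of inner vertices plus the number of marked edges. Below we apply both theorems to auxiliary patches, and in Section \ref{sec:ind} we check that this is legitimate.

\subsection{Reducible configurations}

\begin{lem}\label{slot}
Let a patch have a single root $w$, of colour $b$, and let $P$ be a path starting at $w$ that was closed at level $-\infty$.
\begin{enumerate}
\item For every $m\ge b$ there is a colouring in which the colours of $P-w$ together with $m$ have a unique maximum.
\item If the largest colour in the lists on $P$ exceeds $b$, there is a colouring using it exactly once on $P$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $P$ has a second end $z$. For Part 1, if $m>b$, replace the marked edge $wz$ by a path of two unmarked edges through a new root of colour $m$. For Part 2, make a vertex $z^*$ with the largest colour a root of that colour, and replace the marked edge by unmarked edges $wz^*$ and, if $z^*\ne z$, $z^*z$. In each case apply Theorem \ref{A}.
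\end{proof}

\begin{lem}\label{red}
Let $G$ be a patch whose outer face is bounded by a cycle, and let $uu'$ be a marked edge of level $\lambda$ on a face $f$.
\begin{enumerate}
\item If $f$ has a third outer vertex, there is a patch $G'$ with fewer vertices whose colourings extend to $G$.
\item If not, and $u$ is a root of colour less than $\lambda$, there is a smaller patch $G'$ on the same vertices, without the edge $uu'$ and with no new edge at $u$, whose colourings are colourings of $G$.
\end{enumerate}
If $G$ is a pocket, then $G'$ has the same root face and the same holds for $(s,t)$-colourings.
\end{lem}
\begin{proof}
1. The outer vertices of $f$ divide the outer cycle into at least three paths. One of them, other than $uu'$, contains the roots and the root edge. Call its ends $u_0,u_0'$, where $u_0,u,u',u_0'$ occur in this order and, by symmetry, $u\ne u_0$. Let $G'$ be the part of $G$ bounded by this path and an unmarked edge $u_0u_0'$ drawn in $f$.

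Two subgraphs $K$ and $K'$ remain, containing the paths of $f$ from $u_0$ to $u$ and from $u_0'$ to $u'$. Close these paths at level $-\infty$, with roots $u_0$ and $u_0'$. By Lemma \ref{slot}(1), a colouring of $G'$ extends to $K'$ so that the coloured part of $f$ has a unique maximum $m$. If $m>\lambda$, extend it to $K$ in the same way. Otherwise use Lemma \ref{slot}(2), which applies because $u$ is not a root of $G$ and so has a colour above $\lambda$. In both cases $f$ gets a unique maximum above $\lambda$.

2. Delete $uu'$, and let $uz_1\ldots z_ku'$ be the rest of the boundary of $f$. Remove $\lambda$ from the reduced lists of the $z_i$, and close $z_1\ldots z_ku'$ at level $\lambda$. Lemma \ref{close} gives the condition on $f$.
\end{proof}

Let $\Pi$ be a pocket and $s$ a colour. Discard the blocks that do not contain the root edge; they can be coloured afterwards by Theorem \ref{A}. Apply Lemma \ref{red}(1) as long as possible, and then apply Lemma \ref{red}(2) if $a$ is an end of a marked edge of level above $s$. We call the result $\Pi$ \emph{trimmed for $s$}. Its colourings in which $a$ has a colour at most $s$ extend to $\Pi$. We can trim at $c$ in the same way.

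A pair $(s,t)$ is \emph{safe} if for every $m\ne\max\{s,t\}$ there is an $(s,t)$-colouring in which the colours of $F$ together with $m$ have a unique maximum. A colouring in which $F$ has a unique maximum $m_0$ serves for every $m\neq m_0$.

\begin{lem}\label{pairs}
Let $s_1<s_2$, and let $\nu$ be the value of $\mu$ in $\Pi$ trimmed for $s_2$.
\begin{enumerate}
\item If $s\in\{s_1,s_2\}$ and $t\ne s$, then some $(s,t)$-colouring has a unique maximum on $F$ and no colour above $\nu$ on the non-root vertices of $F$. If also $\max\{s,t\}\ge\nu$, then $(s,t)$ is safe.
\item If $\nu>s_2$, the flexible pairs of the trimmed pocket in $\{s_1,s_2\}\times(-\infty,\nu)$ form a tame set, and they are safe.
\item A given colour of either root is unsafe with at most one colour of the other root.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 is Theorem \ref{A} for the trimmed pocket. Part 2 is Theorem \ref{B}, where we avoid $\nu$ if $m=\nu$ and use it otherwise. By Parts 1 and 2, every $t$ is safe with $s_1$ or with $s_2$. This and symmetry give Part 3.
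\end{proof}

\subsection{Links}\label{sec:links}

In this subsection and the next, $G$ is a 2-connected patch with roots $p,q$ whose outer cycle $C$ has at least three vertices. Let $v$ be the other neighbour of $p$ on $C$, and let $\al<\be$ be colours in $L(v)$ different from the colour of $p$. We allow $v$ to count as a root in conditions 4 and 5 of Definition \ref{def}, and we assume the following.
\begin{itemize}
\item[(A1)] The edge $pv$ of $C$ is unmarked.
\item[(A2)] The outer vertices of a marked face are the ends of its marked edge and possibly $p$.
\item[(A3)] If a marked face contains $v$ and $p$, its level is not the colour of $p$.
\end{itemize}

Order $C-p$ from $v$ to $q$. For $x\ne q$ on this path, let $x'$ be the last vertex of the path that shares an inner face with $x$. Among the inner faces containing $x$ and $x'$, let $f$ be the one nearest to $p$. We call $(x,x',f)$ the \emph{link} from $x$. The boundary of $f$ consists of two paths from $x$ to $x'$. The one on the side of $p$ is the \emph{inner path} $xz_1\ldots z_kx'$, and $k\ge1$ by the choice of $f$.

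The part of $G$ bounded by the other path and by $C$, with a root edge $xx'$ drawn in $f$, is the \emph{pocket of the link}. Safe pairs of the link are those of this pocket. If $f$ is marked, the other path is its marked edge, and we instead call $(s,t)$ safe when $s\ne t$ and $\max\{s,t\}$ is at least the level.

Given a colouring of the inner path, we say that the link can be \emph{completed} if its pocket can be coloured so that $f$ also meets its condition. The definitions give the following.
\begin{itemize}
\item[(S)] If $x,x'$ have a safe pair $(s,t)$, and the colours of $z_1,\ldots,z_k$ together with $\max\{s,t\}$ have a unique maximum, then the link can be completed.
\end{itemize}

\begin{lem}\label{link}
Either the safe pairs of a link in $\{\al,\be\}\times\mathbb R$ form a tame set, or there is a number $g>\al$ with the properties below, in which case we call the link \emph{critical}.

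If $f$ is marked, $g$ is its level. If $f$ is unmarked, then $g\le\be$, the pairs $(\al,\al)$ and $(\al,\be)$ are safe, and $(\be,t)$ is safe for all $t\ne\be$. Provided that $f$ is marked or $x'$ is not coloured $\al$, the link can be completed in each of two situations.
\begin{itemize}
\item[(a)] The colour of $x$ is in $\{\al,\be\}$ and below $g$. The largest colour on $z_1\ldots z_kx'$ is below $g$, or is unique and above $g$, or is $g$ and appears only on $x'$.
\item[(b)] The largest colour on the inner path is unique and above $g$.
\end{itemize}
\end{lem}
\begin{proof}
If $f$ is marked, the safe pairs are tame when its level is at most $\al$, and otherwise (a) and (b) are immediate. So let $f$ be unmarked, and let $\Pi$ be the pocket, with roots $a=x$ and $c=x'$.

\paragraph{A second face contains both roots.} Call this face $f'$. We show that every $(s,t)$ with $s\ne t$ is safe, so that the safe pairs are tame. Let $P$ be the path of $f'$ between the roots that is nearer to $F$, and let $R$ be the subgraph bounded by $P$ and the root edge. Its non-root vertices are inner. By Theorem \ref{A}, colour the part of $\Pi$ beyond $f'$ so that the other path of $f'$ has a unique maximum $m'$. If $f'$ is marked, that part is just the marked edge, and we let $m'$ be the largest of $s$, $t$ and the level.

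Given $m$, subdivide the root edge by a new root, coloured $m$ if $m>\max\{s,t\}$ and with a very small colour otherwise. Delete $c$ from $R$ and remove $t$ and $m'$ from the reduced lists of the inner vertices. Close $P-c$ at level $m'$ if $f'$ is large, and close the paths left by the other large faces at $c$ at level $t$. Theorem \ref{A} and Lemma \ref{close} give the required colouring.

\paragraph{No other face contains both roots.} Trim $\Pi$ for $\be$. If $\nu>\be$, the safe pairs are tame by Lemma \ref{pairs}. So let $\nu\le\be$. Then $(\be,t)$ is safe for $t\ne\be$, and $(\al,t)$ is safe for $t\ge\be$. Unless the safe pairs are tame, $\al$ is unsafe with exactly one colour $l$, and $l\notin\{\al,\be\}$. Let $g$ be a value of $m$ showing that $(\al,l)$ is unsafe. Every $(\al,l)$-colouring with a unique maximum on $F$ has maximum $g$. Hence $\max\{\al,l\}<g\le\be$, and $\nu\ge g$ in every trimming that allows the pair $(\al,l)$.

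We prove (a). Here $x$ has colour $\al$. Let $t\ne\al$ be the colour of $x'$ and let $m$ be the largest colour of the $z_i$. If $t=l$, use a colouring with unique maximum $g$. Otherwise trim at $c$ for $\max\{l,t\}$. If $t\ge\nu$, then $(\al,t)$ is safe and (S) applies. If $t<\nu$, then Lemma \ref{pairs}(2) for the colours $l,t$ shows that $(\al,t)$ is flexible, since $(\al,l)$ is not and $\al\notin\{l,t\}$. Use $\nu$ if $m<\nu$. Otherwise $m$ is unique by the assumption in (a), and we avoid $\nu$.

We prove (b). Let $x,x'$ have colours $s,t$. By (a) we may assume $s\ne\al$. Trim at $a$ for $\max\{\al,s\}$. If $\nu>s$, then Lemma \ref{pairs} for the colours $\al,s$ shows that $s$ is safe with every $t\ne\al$, since $(\al,l)$ is not flexible. If $\nu\le s$, then $s$ is safe with every $t\ne s$. In these cases (S) applies.

There remains the case $t=s\ge\nu$, in which the maximum of the inner path is at some $z_i$ and exceeds $s$. The face $F$ is not a 2-face, and no other inner face of the trimmed pocket contains both roots. So contracting the root edge gives a patch with one root. Theorem \ref{A} then gives an $(s,s)$-colouring with no colour above $s$ on $F$, which completes the link.
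\end{proof}

\subsection{Chains}\label{sec:chains}

\begin{prop}\label{step}
Let the colour $t$ of $q$ range over the colours different from that of $p$. For every $t$, the patch $G$ has a colouring in which $v$ gets some $s\in\{\al,\be\}$. If the colour of $p$ exceeds $\be$, the pairs $(s,t)$ that occur form a tame set.
\end{prop}
\begin{proof}
Call a link \emph{final} if $x'=q$, or if $\al$ or $\be$ is safe with every colour in $L(x')$, or if the link is critical and either $f$ is marked or $\al\notin L(x')$. Starting from $x_1=v$, put $x_{i+1}=x_i'$ until the link from some $x_j$ is final. We call $x_1,\ldots,x_j$ the \emph{chain} and write $f_i$ for the face of the link from $x_i$. From now on $x=x_j$, and $x'$, $f$, $z_1,\ldots,z_k$ refer to the final link.

Let $i<j$. By Lemma \ref{link}, we have $\al,\be\in L(x_{i+1})$, and the safe pairs of the link from $x_i$ contain a bijection of $\{\al,\be\}$. By Lemma \ref{pairs}(3), or directly if $f_i$ is marked, the following holds.
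\begin{itemize}
\item[(U)] A colour $\al$ or $\be$ at either end of this link is unsafe with at most one colour at the other end. Every colour of $x_{i+1}$ is safe with $\al$ or $\be$.
\end{itemize}
A colouring $\ph$ of the chain with $\al$ and $\be$ is \emph{admissible} if these $j-1$ links all receive safe pairs. The bijections give admissible colourings $\ph_\al$ and $\ph_\be$ which differ at every vertex and satisfy $\ph_s(x)=s$.

Let $H$ be obtained from $G$ by deleting the chain and the pockets of its links, but keeping $x'$. A \emph{face at the chain} is an inner face that contains a chain vertex and is not in one of these pockets. By the choice of the links, such a face $h$ is either some $f_i$, whose only vertices on $C-p$ are the ends of its link, or is unmarked and meets $C-p$ in a single vertex. Its vertices in $H$ form a path $P_h$. For $h\ne f$, let $\lambda_h$ be the largest colour of $\ph$ on $h$.

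Unless we say otherwise, reduced lists of inner vertices are obtained by removing $\al$ and $\be$, and $P_h$ is closed at level $\lambda_h$ for each large $h\ne f$. Faces that are not large need only a proper colouring. By Lemma \ref{close} and (S), any colouring of the resulting patch combines with $\ph$ to satisfy all faces at the chain other than $f$ and to complete all links but the last. Only the final link needs attention.

If $\ph(x)$ is safe with every colour available at $x'$, close $P_f$ at level $\ph(x)$ when $f$ is large, and use (S). This proves the proposition unless the final link is critical. It also shows that if $x'=q$, $f$ is unmarked and $t=\al$, then both colours of $v$ occur. So we may assume that the link is critical and that (a) and (b) of Lemma \ref{link} are available. We shall choose the colour of $v$ independently of $t$, except in one case where the colour of $p$ is below $\be$.

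If $g=\be$, take $\ph_\al$, close $P_f$ at level $\be$ and use (a). The same closing, with (b), shows the following.
\begin{itemize}
\item[(R)] If $g<\be$ and $p$ lies on $f$ with a colour above $\be$, then every admissible colouring extends to $G$.
\end{itemize}
From now on $g\ne\be$.

\paragraph{Exposed vertices.} Call $z_i$ \emph{light} if it is an inner vertex with exactly five colours. If a light vertex lies on a large face $h\ne f$, then by condition 5 the faces $h$ and $f$ have no other common vertex, apart from $p$, $q$ and $v$. In particular, $h$ does not contain $x$ when $j\ge2$.

A light vertex is \emph{exposed to $s$} under $\ph$ if it is adjacent to one of $x_1,\ldots,x_{j-1}$ coloured $s$, or if it is unshielded on $P_h$ for a large face $h$ at one of these vertices with $\lambda_h=s$. By the previous paragraph, this does not depend on the reduced lists chosen on $f$. Raising a level creates no tall vertices. Hence a vertex exposed to $\al$ under one admissible colouring is exposed under all of them.

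We now change the reduced lists on $f$. Unexposed light vertices lose $\ph(x)$ and $g$, and inner vertices with at least six colours lose $\al$, $\be$ and $g$. Suppose that $\ph(x)<g$, no light vertex is exposed under $\ph$, and $p$ is not a vertex of $f$ coloured $g$. Then closing $P_f$ at level $g$ gives (a).

\paragraph{Cutting at $w$.} Otherwise we work with a vertex $w=z_r$. It will be either $p$, or a light vertex exposed under $\ph$, and no later light vertex will be exposed. Choose an edge or face exposing $w$, and let $y$ be its last chain vertex. For $w=p$ take the edge $pv$ and $y=v$.

Draw a curve from $y$ to $w$ along this edge or through this face, and continue it through $f$ to $x$. It splits $H$ into a part $H_1$ containing the roots and a part $H_2$, which meet in $w$. It splits $P_f$ into $Q=z_1\ldots z_r$ in $H_2$ and $Q'=z_r\ldots z_kx'$ in $H_1$. If it passes through a face $h$, we close both parts of $P_h$ at level $\lambda_h$. One of them has no tall vertex other than $w$, so this satisfies $h$ as long as $w$ is not coloured $\lambda_h$.

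We colour $H_1$ first, giving $w$ a reduced list $\Lambda$ and closing $Q'$ at level $-\infty$ unless we say otherwise. Let $b$ be the colour of $w$ and $M$ the largest colour on $Q'$. We then colour $H_2$ with root $w$, using the reduced lists that lack only $\al$ and $\be$. If $w$ is not exposed to $b$, there are two ways to do this.
\begin{itemize}
\item[(E1)] Keep the colour $\ph(x)$, which is possible if $b\ne\ph(x)$ or $w$ is not adjacent to $x$. Close $Q$ at level $-\infty$ and use Lemma \ref{slot}. If $\ph(x)<g$ and $Q'$ satisfies the condition on colours in (a), the choice $m=\max\{g,M\}$ gives (a). If $\ph(x)=\be>g$, $M\ne\be$ and $M$ is unique, the choice $m=\max\{\be,M\}$ gives (b).
\item[(E2)] When $j\ge2$, recolour $x$ with any $s\in L(x)$ that is safe with $\ph(x_{j-1})$. Add to $H_2$ the root $x$, its edges to $H_2$, and a root edge $xw$ drawn in $f$. Close only the paths on faces at $x_1,\ldots,x_{j-1}$, with $x$ appended to the path on $f_{j-1}$. This gives a pocket $H_2^+$ whose root face consists of $x$ and $Q$. Any $(s,b)$-colouring of it settles everything except the final link.
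\end{itemize}

\medskip\noindent\emph{Claim 1. Let $\ph(x)<g$. Suppose that a vertex of $Q-w$ has a colour above $\max\{g,\be\}$, or that $x$ has a colour $s>g$ safe with $\ph(x_{j-1})$. Then $G$ has a colouring in which $v$ gets $\ph(v)$.}

Take $\Lambda=L(w)\setminus\{\al,\be\}$. If $M\ne g$, use (E1). If $M=g$, use Lemma \ref{slot}(2) on $Q$ under the first assumption, and apply Theorem \ref{A} to $H_2^+$ under the second. Either way the inner path gets a unique maximum above $g$, and (b) applies.

\medskip\noindent\emph{Claim 2. Let $j\ge2$ and $\ph(x)=\be>g$. There is a colour $b^*$ such that a colouring of $H_1$ extends whenever $b\notin\{\be,b^*\}$ and $w$ is not exposed to $b$.}

By (U), some $s\in L(x)\setminus\{\be\}$ is safe with $\ph(x_{j-1})$. By Lemma \ref{pairs}(3), $s$ is safe in $H_2^+$ with every colour of $w$ except at most one, $b^*$. If $M\ne\be$, use (E1). If $M=\be$, use (E2) and the safety of $(s,b)$ with $m=\be$. This gives (b).

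\paragraph{The case $g>\be$.} Here $f$ is marked. If $j\ge2$, the largest colour of $x$ exceeds $g$, and by (U) we can choose $\ph\in\{\ph_\al,\ph_\be\}$ so that $\ph(x_{j-1})$ is safe with it. If $j=1$, take $\ph_\al$. If $p$ lies on $f$ with colour $g$, then $j\ge2$ by (A3), and we put $w=p$. Otherwise let $w$ be the last exposed light vertex; we are done if there is none. Claim 1 now applies.

\paragraph{The case $g<\be$.} Suppose first that $p$ lies on $f$ with colour $g$, and put $w=p$. Then $H_1$ does not depend on $\ph$. We use (E1) with $\ph_\al$ if $M>g$, and with $\ph_\be$ if $M=g$. This is the exceptional case mentioned above.

Otherwise let $w$ be the last light vertex that is exposed under some admissible colouring. If there is none, we are done with $\ph_\al$. We take the first of the following four cases that applies.

\subparagraph{Case 1: $w$ is never exposed to $\al$, and is exposed under some $\ph$ with $\ph(x)=\be$.} Use Claim 2 with $\Lambda=L(w)\setminus\{\be,b^*\}$.

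\medskip
In the remaining cases $w$ is exposed under $\ph_\al$. This is clear if it is ever exposed to $\al$. If not, it is exposed by a face of level $\be$ but is not exposed under $\ph_\be$. That face therefore has level $\al$ under $\ph_\be$ and level $\be$ under $\ph_\al$.

\subparagraph{Case 2: $x$ or a vertex of $Q-w$ has a colour above $\be$.} Use Claim 1 with $\ph_\al$. If the colour belongs to $x$, then by (U) either it or $\be$ is safe with $\ph_\al(x_{j-1})$.

\subparagraph{Case 3: $w$ is exposed to $\al$ under some admissible colouring.} Then $w$ is exposed under all of them. Let $y_0$ be the first chain vertex sharing a face with $w$, and let $h_0$ be the face containing both that is nearest to $p$. Draw a root edge $y_0w$ in $h_0$ and an unmarked edge $wx$ in $f$. Together with $C$ they bound a pocket $\Pi_0$ of $G$, with the original lists. If $h_0$ is marked, we unmark its edge in $\Pi_0$. By Lemma \ref{pairs}(3), choose $\ph\in\{\ph_\al,\ph_\be\}$ so that $(\ph(y_0),\be)$ is safe in $\Pi_0$.

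If $\ph=\ph_\al$, put $\Lambda=L(w)\setminus\{\al,g\}$ and close $Q'$ at level $g$. If $\ph=\ph_\be$, put $\Lambda=L(w)\setminus\{\al,b^*\}$. First colour only the part $H_0$ of $H$ on the root side of the two new edges. If $h_0$ is large, the part $P'$ of $P_{h_0}$ in $H_0$ is closed at level $\lambda_{h_0}$.

If $b=\be$, then $P'$ has a unique maximum, which is at least $\be$. By safety we can colour $\Pi_0$ so that $h_0$ has a unique maximum, also at least $\be$. As Case 2 fails, $x$ and all vertices of $Q-w$ get colours below $\be$. So $M$ is the unique maximum of the inner path, and (b) applies.

If $b\ne\be$, then $b\notin\{\al,\be\}$. If $h_0$ exposes $w$ or is not large, we cut there, and $H_1=H_0$. Otherwise extend the colouring to the rest of $H_1$ with root $w$. To do so, apply Lemma \ref{slot}(1) to the rest of $P_{h_0}$, taking for $m$ the largest of $\lambda_{h_0}$ and the colours on $P'$. Finish with (E1) if $\ph=\ph_\al$, and with Claim 2 if $\ph=\ph_\be$.

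\subparagraph{Case 4: none of the above.} Now $w$ is never exposed to $\al$, and it is not exposed under any $\ph$ with $\ph(x)=\be$. We cut through a face $h$ that exposes $w$ under $\ph_\al$. Its last chain vertex $y$ has $\ph_\al(y)=\be$, and $h$ has level $\al$ under $\ph_\be$. If $w$ is not adjacent to $x$, take $\ph_\al$ and $\Lambda=L(w)\setminus\{\be,g\}$, close $Q'$ at level $g$ and use (E1).

So let $xw$ be an edge. It splits $H_2$ into a part $D$ next to $h$ and a part $D'$ containing $Q$. Suppose that $x$ has received a colour $\xi\notin\{b,M\}$. The only chain vertex that meets a face of $D'$ in $G$ is $x$. We can therefore colour $D'$ by removing $\xi$ from the reduced lists, closing the paths at $x$ at level $\xi$, and applying Lemma \ref{slot}(1) to $Q$ with $m=\max\{\xi,M\}$. By (b), it is enough to colour everything else so that
\begin{equation}\label{goal}
\xi\ne b,\qquad \xi=\be\ \text{ if }M<\be,\qquad \xi<\be\ \text{ if }M\ge\be .
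\end{equation}
Recall that $x$ has no colour above $\be$.

\emph{Suppose that $y=x_{j-1}$.} Use $\ph_\be$ on $x_1,\ldots,y$, so that $y$ has colour $\al$ and $w$ is shielded on all earlier large faces. By (U), some $s\in L(x)\setminus\{\be\}$ is safe with $\al$. Colour $H_1$ with $\Lambda=L(w)\setminus\{\al,s\}$, closing its part of $P_h$ at level $\al$. Choose $\xi\in\{\be,s\}$ as in \eqref{goal}.

The faces around $D$ meet the chain only in $y$ and $x$. Remove $\al$ and $\xi$ from the reduced lists in $D$. Close the path on each of these large faces other than $h$ at the largest colour of $y$ and $x$ on that face. Finally apply Lemma \ref{slot}(1) to the part of $P_h$ in $D$, taking for $m$ the largest colour already on $h$. This colours $D$.

\emph{Suppose that $y=x_i$ with $i\le j-2$.} Use $\ph_\al$ on $x_1,\ldots,y$. By (U), $x_{i+1}$ has a colour $\gamma$ that is safe both with $\ph_\al(y)=\be$ and with $\ph_\be(x_{i+2})$. We have $\gamma\notin\{\al,\be\}$, as otherwise $h$ would expose $w$ under an admissible colouring giving $x$ the colour $\be$.

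Add to $D$ the roots $y$ and $x_{i+1}$, coloured $\be$ and $\gamma$, with their edges to $D$. Add a root edge drawn in $f_i$ and an unmarked edge $yw$ drawn in $h$. Colour $x_{i+2},\ldots,x$ by $\ph_\be$, and close the paths on their large faces as in (E2), with $x_{i+1}$ appended to the path on $f_{i+1}$. The vertex $w$ is shielded on all these paths, and among $x_{i+2},\ldots,x$ it is adjacent only to $x$. For any two colours $b_1,b_2\ne\be$, give $w$ the list $\{b_1,b_2,\be\}$. Theorem \ref{A} gives a colouring in which $w$ gets $b_1$ or $b_2$. So every colour of $w$ other than $\be$ occurs in such a colouring, with at most one exception $b_0$.

Now colour $H_1$ with $\Lambda=L(w)\setminus\{\be,b_0\}$. If $M<\be$, use the colouring of $D$ just found for $b$, in which $\xi=\be$. The face $h$ is satisfied because one part of $P_h$ has no tall vertex other than $w$.

If $M\ge\be$, keep $\ph_\al$ on $x_1,\ldots,x_{j-1}$. The colour $\be$ is unsafe with $\ph_\al(x_{j-1})$, again because $w$ would otherwise be exposed with $x$ coloured $\be$. By (U), both $\al$ and a third colour of $x$ are safe with it. Choose $\xi\ne b$ among these two, and colour $D$ with roots $x$ and $w$ as in (E2), using Theorem \ref{A}. In both cases \eqref{goal} holds.
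\end{proof}

\subsection{The induction}\label{sec:ind}

Applied to a patch with $N$ vertices, Sections \ref{sec:links} and \ref{sec:chains} use Theorem \ref{A} only for patches with fewer than $N$ vertices, and Theorem \ref{B} only for pockets that do not contain $p$. Lemma \ref{red}(1) uses Theorem \ref{A} for patches with fewer vertices, and possibly for one with equally many vertices, fewer marked edges and no more inner vertices.

\begin{proof}[Proof of Theorem \ref{A}]
Blocks can be coloured one after another, so we may assume that the outer face of $G$ is bounded by a cycle $C$. By shrinking a list we may assume that there is a root $p$. By Lemma \ref{red}(1), no marked face has a third outer vertex. A marked edge at $p$ can be unmarked if its level is at most the colour of $p$, and otherwise Lemma \ref{red}(2) applies. So we may assume that there is no such edge, and then that there is a second root $q$, of colour $t$.

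If $C$ has two vertices, delete $q$, remove $t$ from the reduced lists, close the paths left by its large faces at level $t$, and use induction. Otherwise the other neighbour $v$ of $p$ on $C$ has two colours different from that of $p$, and Proposition \ref{step} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Pi$ be the pocket, with $n$ vertices. By Theorem \ref{A} and Lemma \ref{red}(1), we may assume that $\Pi$ is 2-connected and that no marked face has a third outer vertex.

\paragraph{The root face has a third outer vertex $y$.} Edges $ay$ and $yc$ drawn in $F$ cut off two smaller pockets $\Pi_1$ and $\Pi_2$. Call a pair of colours below $\mu$ \emph{good} in $\Pi_i$ if it is flexible, when $\mu$ is in a list of a non-root vertex of the root face of $\Pi_i$, and if it has a colouring otherwise. A marked edge at $y$ has level below $\max L(y)\le\mu$. So by induction and Theorem \ref{A}, for any two colours below $\mu$ at the first root, the good pairs of $\Pi_i$ form a tame set.

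If $(s,s')$ is good in $\Pi_1$ and $(s',t)$ is good in $\Pi_2$ for some $s'\in L(y)$, then $(s,t)$ is flexible in $\Pi$. Indeed, we can avoid $\mu$ in both pockets. We can use it once in one of them, or else $\mu\in L(y)$ and we give $y$ the colour $\mu$ and apply Theorem \ref{A} to both.

Suppose that some $s\in\{\al,\be\}$ is good in $\Pi_1$ with all of $L(y)\setminus\{\mu\}$. This set has at least two colours, so tameness in $\Pi_2$ makes $(s,t)$ flexible for every $t<\mu$. Otherwise $\al,\be\in L(y)$, and the good pairs of $\Pi_1$ contain a bijection of $\{\al,\be\}$. Composing it with the tame set of $\Pi_2$ gives a tame set.

\paragraph{All non-root vertices of the root face are inner.} Let $z$ be the non-root neighbour of $a$ on $F$, and let $z^*$ be a non-root vertex of $F$ with $\mu\in L(z^*)$. We form two graphs $G_0$ and $G_1$ by deleting the root edge and choosing a root $p$ of colour $\mu$. In $G_0$ it is a new vertex, and in $G_1$ it is $z^*$. In both we add the edges $pa$, $pc$ and, if $p\ne z$, $pz$, all drawn in $F$. The inner face at $pa$ is not large. Put $v=a$ and $q=c$.

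Then (A1)--(A3) hold. For $t<\mu$, a colouring of $G_0$ avoids $\mu$ on $F$, and a colouring of $G_1$ uses it exactly once. Every pocket to which Proposition \ref{step} applies Theorem \ref{B} has fewer than $n$ vertices, since in $G_0$ it also misses $z$ or $q$.

It remains to see that the proof of Proposition \ref{step} gives the same tame set for $G_0$ and $G_1$. The two graphs have the same links. The links and the lists on $C$ determine the colour of $v$, unless the final link is critical with $g<\be$. In that case, if $z^*$ lies on $f$, then by (R) the choice made for $G_0$ also works for $G_1$. If $z^*$ does not lie on $f$, it is tall on every path $P_h$ containing it in both graphs. So the light vertices and their exposures agree, as do $w$, the lists on $Q$ and the pocket $\Pi_0$. The same case then applies to both graphs and gives $v$ the same colour.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
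We may assume that the graph has at least three vertices. As in \cite{W}, we first make it 2-connected. Join different components within a face. At a cut vertex, join the other ends of two consecutive edges from different blocks. This cuts off a triangle and leaves the vertex set of the old face unchanged, so no crowded vertex is created.

Let $\mu$ be the largest colour in the lists of the outer vertices. Make one outer vertex a root of colour $\mu$ and remove $\mu$ from the lists of the others. With the big inner faces as large faces and no marked edges, this is a patch. The colouring given by Theorem \ref{A} is capital.
\end{proof}

\section{Conclusion}\label{sec:concl}

The sixth colour is used at one point only. In the proof of Proposition \ref{step}, it lets a vertex of the last face $f$ lose $\al$, $\be$ and $g$. For a vertex with five colours we save one of these by recolouring the end of the chain. If this vertex also lies on a large face $f_{j-1}$, then a new colour at $x$ affects both faces at once, and we have not been able to control them together. We believe that this is a limitation of the proof. The following statement would imply Conjecture \ref{conj}.

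\begin{conj}
Theorem \ref{A} remains true if inner vertices are only required to have five colours.
\end{conj}

\end{document}
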